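\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand\C{\mathbf{C}}
\newcommand\Z{\mathbf{Z}}
\newcommand\Q{\mathbf{Q}}
\newcommand\e{\mathbf{e}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks
\begin{document}
\title{The complete list of admissible quadruples\\ for the hypergeometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ebisu obtained special values of $F(a,b;c;x)$ from admissible quadruples, along which the three term relation for a shift $(k,l,m)$ loses a term, and he tabulated them for small shifts. We determine the admissible quadruples for all $(k,l,m)\in\Z^3$. Up to symmetries and multiples, there are four classical families and exactly seventeen sporadic cases. We also show that the method is complete: apart from two elementary types, every first order difference equation with rational coefficients for $F(a+kt,b+lt;c+mt;x)$ comes from this list.
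\end{abstract}

\tableofcontents

\section{Introduction}
Let $(a,n):=\Gamma(a+n)/\Gamma(a)$ and
\[
F(a,b;c;x):=\sum_{n=0}^\infty\frac{(a,n)(b,n)}{(c,n)(1,n)}x^n .
\]
Gosper's identity
\[
F\left(t,\tfrac12;3t;\tfrac34\right)=\frac{2}{\sqrt3}\,\frac{\Gamma(t+1/3)\Gamma(t+2/3)}{\Gamma(t+1/2)^2}
\]
is a typical strange evaluation. Its left hand side satisfies a first order difference equation in $t$, whereas the expected order is two. Ebisu [Eb] gave a systematic way to find such equations (see [Ze] for a related one). For $(k,l,m)\in\Z^3$ there are unique $Q,R\in\Q(a,b,c,x)$ with
\begin{equation}\label{three}
F(a+k,b+l;c+m;x)=R\,F(a,b;c;x)+Q\,\partial_xF(a,b;c;x),
\end{equation}
and one looks for parameters at which $Q$ vanishes.

By a {\bf line} we mean a quadruple $(a,b,c;x)$, where $x\in\C\setminus\{0,1\}$ is fixed and $a,b,c\in\C[t]$ have degree at most one and slopes $(k,l,m)\in\Z^3\setminus\{0\}$. The restriction of $Q$ to a line is a rational function of $t$ (Lemma \ref{contig}). The line is {\bf admissible} if this function is zero. This form of the definition is taken from [BF]. The coefficient in [Eb] is $abQ/c$, which has further trivial zeros when $a$ or $b$ is identically zero.

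Two lines are {\bf equivalent} if they are connected by substitutions $t\mapsto\pm t+t_0$ and by the maps sending $(a,b,c;x)$ to
\[
(b,a,c;x),\qquad (a,c-b,c;x/(x-1)),\qquad (a,b,a+b+1-c;1-x).
\]
The {\bf multiples} of a line are obtained by $t\mapsto dt$ with $d\in\Z_{>0}$. All these operations preserve admissibility.

\begin{thm}\label{main}
A line is admissible if and only if it is equivalent to a multiple of one of the following:
\begin{itemize}
\item[\rm(K)] $(a,b,2a;2)$, where the slope of $b$ is even;
\item[\rm(G)] $(-1,lt,mt;m/l)$, where $lm(m-l)\ne0$;
\item[\rm(C)] $(1,dt,dt;\zeta)$, where $d\ge2$ and $\zeta^d=1\neq\zeta$;
\item[\rm(D)] $\bigl(dt,dt+\frac12,2dt;1/\sin^2(\pi j/2d)\bigr)$, where $j\in\Z$ and $0<j<d$;
\item[\rm(S)] the seventeen lines in the table of Section 4.
\end{itemize}
\end{thm}

The four families correspond to Kummer's theorem, an evaluation of Gosper, the geometric series and the dihedral case. The evaluations attached to (S) are also known. What is new is that there are no others.

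Let us compare this with earlier work. Every shift is equivalent to one with $0\le k+l-m\le l-k\le m$, and [Eb] treats those with $m\le6$ by computer. Iwasaki [Iw1, Iw2] found arithmetic constraints in certain real regions, and proved finiteness for each fixed shift in one of them. Beukers and Forsg{\aa}rd [BF] showed that $u^l(1-u)^{m-l}(1-xu)^{-k}$ must be a Belyi map if none of $a,b,c-a,c-b$ is a constant integer. Iwasaki and Kusakabe [IK] determined the solutions with $l=0<k<m$ and $0<x<1$ for which $x$ has degree at most two over $\Q$. None of these results bounds the shift. By Theorem \ref{main}, the only sporadic lines missing from [Eb] are two with shift equivalent to $(4,6,8)$. The theorem also settles the conjecture in [BF, \S3] that a line on which exactly one of $a,b,c-a,c-b$ is a constant integer belongs to (G). This is true except for lines of (K), such as $(t,b,2t;2)$ with $b\in\Z$.

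A closed form might also exist without $Q$ being zero. The next theorem says exactly when. We use the principal branch of $F$, or either boundary value if $x>1$.

\begin{thm}\label{closed}
Let $(a,b,c;x)$ be a line on which $c$ is not a constant in $\Z_{\le0}$, and put $f(t)=F(a,b;c;x)$. Then $f(t+1)=T(t)f(t)$ for some $T\in\C(t)$ if and only if the line is admissible or one of the following holds:
\begin{itemize}
\item[\rm(E1)] one of $a,b,c-a,c-b$ is a constant in $\Z_{\le0}$;
\item[\rm(E2)] $a-b$ and $c-a-b$ are constants in $\frac12+\Z$.
\end{itemize}
\end{thm}

Rational slopes reduce to integer ones by rescaling $t$. We do not treat irrational slopes in general. In two regions Iwasaki has excluded them, and there we obtain a full answer.

\begin{cor}\label{real}
Let $f(t)=F(kt+a_0,lt+b_0;mt;x)$ with real data and $0<x<1$. Suppose that $f(t+1)/f(t)$ is rational.
\begin{itemize}
\item[\rm(i)] If $k,l>0$ and $k+l<m$, then after rescaling $t$ the line is equivalent to one of Nos.\ 6, 7, 11, 13, 15, 16 of the table. All six occur in {\rm[Iw1, Table 2]}.
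\item[\rm(ii)] If $l=0<k<m$ and $f$ has infinitely many poles, then $f$ is obtained by $t\mapsto dt$, $d\in\Z_{>0}$, from
$F(t,\frac12;3t;\frac34)$, $F(t+\frac13,\frac12;3t;\frac34)$ or $F(2t,\frac12;4t;2\sqrt2-2)$.
\end{itemize}
\end{cor}

We close with an outline. In Section 2 we convert the first order difference equation into a generalized hypergeometric differential equation for Euler's integrand. This forces a linear relation among three or four of its branches. Continuing the relation around the origin gives a combinatorial identity on a small plane graph. In Section 3 we solve this identity by hand, and in Section 4 we check that all the resulting lines are admissible. Theorem \ref{closed} and Corollary \ref{real} are proved in the appendix.

The use of Euler forms and the Belyi property come from [BF]. Bounding exponents by duality and counting poles are ideas of [Iw1, Iw2]. Monodromy of linear relations among branches is a standard tool in the polynomial moment problem (cf.\ [PM]).

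\section{Preliminaries}
We write $\e(s)=\exp(2\pi\sqrt{-1}\,s)$ and $\varpi=\e(1/3)$. The symbol $[P]$ is $1$ if the statement $P$ is true and $0$ otherwise.

\subsection{Euler forms and symmetries}
To a line we attach
\begin{gather*}
(p_1,p_2,p_3,p_4)=(0,1,1/x,\infty),\qquad(\beta_1,\beta_2,\beta_3,\beta_4)=(b,c-b,1-a,1+a-c),\\
\omega=\omega_t=u^{b-1}(1-u)^{c-b-1}(1-xu)^{-a}du,\qquad \phi=u^l(1-u)^{m-l}(1-xu)^{-k}.
\end{gather*}
Write $\beta_i=\alpha_i+n_it$ and $n=(n_1,\dots,n_4)$. Then $\sum\alpha_i=2$, $\sum n_i=0$ and $\omega_t=\phi^t\omega_0$. At $p_i$ the form $\omega_t$ has order $\beta_i-1$ and $\phi$ has order $n_i$.

\begin{lmm}\label{contig}
For independent variables $a,b,c,x$ we have
\begin{equation}\label{forms}
\phi\,\omega=\hat R\,\omega+\hat Q\,\partial_x\omega+d(f\omega/du),
\end{equation}
where $f$ is rational in $u$ with poles only at the $p_i$. The denominators of $\hat R$, $\hat Q$ and of the coefficients of $f$ are products of $x$, $1-x$ and factors $\beta_i-\nu$ with $\nu\in\Z$ and $n_i<0$. Moreover $(\hat R,\hat Q)=(R,Q)\cdot(b,l)(c-b,m-l)/(c,m)$.
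\end{lmm}
\begin{proof}
Put $\psi_i=1/(u-p_i)$ for $i\le3$ and $\psi_4=u$. For $i\ne3$, let $v\,d/du$ be a holomorphic vector field vanishing at the two points other than $p_i,p_3$. Then $d(v\omega/du)$ is a combination of $\omega$, $(\beta_i-1)\psi_i\omega$ and $(\beta_3-1)\psi_3\omega$. Up to sign, the last two coefficients are products of powers of $x$ and $1-x$. Since $\partial_x\omega=x^{-2}(\beta_3-1)\psi_3\omega-(a/x)\omega$, this proves (\ref{forms}) when $\phi$ has degree one.

In general, factor $\phi$ into functions of degree one whose poles are poles of $\phi$, and compose the relations. Second derivatives are removed by the hypergeometric equation, which $\omega$ satisfies up to an exact form polynomial in $a,b,c$. The last assertion follows from Euler's integral and the uniqueness of (\ref{three}).
\end{proof}

Thus (\ref{forms}) can be restricted to any line, and the line is admissible if and only if $\hat Q=0$ on it.

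A {\bf period} is an integral of $\omega_t$ between two of the $p_i$. It is defined by analytic continuation in the exponents, after dividing by $\Gamma(\alpha_i)$ at an endpoint with $n_i=0$. Periods solve the hypergeometric equation in $x$ and satisfy $y_{t+1}=\hat Ry_t+\hat Q\partial_xy_t$. So on an admissible line they all satisfy $y_{t+1}=\hat Ry_t$. Conversely, a nonzero solution has no double zero at $x$, and so we have the following criterion.
\begin{quote}
$(*)$ Suppose that a combination of periods with $1$-periodic coefficients vanishes at $x$ for all $t$, and is a nonzero solution for generic $t$. Then the line is admissible.
\end{quote}

A M\"obius map sending three of the $p_i$ to $0,1,\infty$ permutes the $\beta_i$. Modulo $\omega$ and exact forms it multiplies $\partial_x\omega$ by a nonzero factor, so it preserves admissibility. These are Kummer's 24 transformations. Exchanging $a$ and $b$ preserves $Q$. Combined with the M\"obius map that exchanges $p_1\leftrightarrow p_3$ and $p_2\leftrightarrow p_4$, it replaces each $\beta_i$ by $1-\beta_i$. Finally, $t\mapsto-t$ and $t\mapsto dt$ preserve admissibility because inverses and products of triangular matrices are triangular.

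From now on a line is a datum $(p_i,\alpha_i,n_i)$, and we change the coordinate $u$ and the numbering freely. We call $(p_i,1-\alpha_i,n_i)$ its {\bf dual} and $(p_i,\alpha_i,-n_i)$ its {\bf reverse}. Both are equivalent to it. In these terms (K) is
\begin{equation}\label{K}
(p_1,p_2,p_3,p_4)=(1,-1,0,\infty),\qquad\beta_1=\beta_2,\qquad n_3,n_4\text{ even}.
\end{equation}

\subsection{The differential equation of a degenerate relation}
Put $g=\omega_0/d\log\phi$, $z=\phi(u)$ and $\theta=z\,d/dz$. For $f_\nu\in\C(u)g$ define
\begin{equation}\label{bracket}
\eta=\sum_\nu t^\nu f_\nu\,\phi^t\,d\log\phi,\qquad\langle\eta\rangle=\sum_\nu(-\theta)^\nu f_\nu .
\end{equation}
Since $d(f_\nu\phi^t)=(\theta f_\nu+tf_\nu)\phi^td\log\phi$, we have $\langle\eta\rangle=0$ if and only if $\eta=d(f\omega_t/du)$ for some $f\in\C(u)[t]$.

\begin{lmm}\label{rank}
Let the line be admissible. After multiplying $\phi$ by a constant, the branches of $g$, as functions of $z$, are holomorphic outside $0,1,\infty$. Near $z=1$ they span a space of dimension at most one modulo holomorphic functions.
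\end{lmm}
\begin{proof}
Clearing denominators in (\ref{forms}), we find polynomials $A$ and $B\ne0$ with $\langle B(t)\phi\,\omega_t-A(t)\omega_t\rangle=0$. That is, $B(-\theta)(zg)=A(-\theta)g$. The leading coefficient of this equation has at most one zero in $\C^\times$, and that zero is simple. By a theorem of Perron [Pe], at a simple zero of the leading coefficient the holomorphic solutions have codimension at most one (cf.\ [BH, \S2]).
\end{proof}

\subsection{The graph of an admissible line}
By a critical point we mean a zero of $d\log\phi$. In this subsection the line is admissible and we are in one of three cases:
\begin{itemize}
\item[(a)] only $n_4$ vanishes, $\alpha_4\notin\Z_{>0}$, and the unique critical point is not $p_4$;
\item[(b)] no $n_i$ vanishes, and there is one double critical point;
\item[(c)] no $n_i$ vanishes, and there are two simple critical points.
\end{itemize}
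The critical points, and $p_4$ in case (a), are called {\bf singular}. The function $g$ is not holomorphic there, so they all lie over $z=1$ by Lemma \ref{rank}. Hence $\phi$ is a Belyi map. Passing to the reverse if necessary, we assume that $\phi$ has at least two distinct zeros.

Each component of $\phi^{-1}((0,1))$ joins a zero of $\phi$ to a point over $1$. We number the $n_i$ components at a zero $p_i$ cyclically by $\vartheta\in\Z/n_i$. Those that end at singular points are called {\bf edges}, and the {\bf angle} between two edges at $p_i$ is the difference of their numbers.

We use the standard theory of dessins [LZ]. The edges form a connected plane graph. Each face contains one pole, whose order is the sum of the angles in that face. The graph with its angles determines $\phi$ and the $p_i$ up to a M\"obius map, and symmetries of the graph give automorphisms of $\phi$. Multiplying all angles by $d$ replaces $\phi$ by $\phi^d$.

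Label the edges as follows. In case (a), edges $1,2$ meet at the critical point and edge $3$ ends at $p_4$. In case (b), edges $1,2,3$ are in cyclic order. In case (c), edges $1,2$ meet at one critical point and edges $3,4$ at the other. Put
\[
\begin{array}{lll}
{\rm(a)}& v=(1,-1,-2),& w=(1,-1,1),\\
{\rm(b)}& v=(\varpi,\varpi^2,1),& w=(\varpi,\varpi^2,1),\\
{\rm(c)}& v=(1,-1,-1,1),& w=(1,-1,1,-1).
\end{array}
\]

\begin{lmm}\label{relation}
On each edge $\rho$ there is a nonzero constant multiple $g_\rho(z)$ of a branch of $g$ such that
\begin{equation}\label{lin}
\sum_\rho v_\rho g_\rho=0,
\end{equation}
and $g_\rho-w_\rho\sigma$ is holomorphic at $z=1$ for one non-holomorphic function $\sigma$. Edges that meet at a critical point use the same germ there. In case {\rm(a)} we have $\alpha_4=1/2$.
\end{lmm}
\begin{proof}
At a simple critical point $g$ has a simple pole. Its two branches there are a holomorphic function $\pm\,\sigma$, where $\sigma$ is $(1-z)^{-1/2}$ times a unit. In case (c), Lemma \ref{rank} lets us rescale so that the two functions $\sigma$ differ by a holomorphic function. The difference changes sign around $z=1$, so it is zero.

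In case (a), $g_3$ is $(1-z)^{\alpha_4-1}$ times a unit. The same argument gives $\alpha_4=1/2$ and, after rescaling, $g_3=\sigma$.

In case (b), $g$ has a double pole, and $g_\rho=G_0+\varpi^\rho G_1+\varpi^{2\rho}G_2$. Here $G_\nu$ involves only powers of $1-z$ with exponents in $\nu/3+\Z$, $G_0$ is holomorphic and $G_1\ne0$. Lemma \ref{rank} forces $G_2=0$, which is (\ref{lin}).
\end{proof}

For a zero $p_i$, put $\delta_i=0$ if $\alpha_i\in\Z$ and $\delta_i=\alpha_i/n_i$ otherwise. On the edges at $p_i$ we have
\[
g_\rho=\kappa_\rho\,z^{\delta_i}H_i\bigl(\e(\vartheta_\rho/n_i)z^{1/n_i}\bigr),
\]
with $\kappa_\rho\neq0$ and $H_i$ meromorphic at $0$. The leading exponent of $z$ is $\alpha_i/n_i$. Define
\[
C_i(j)=\sum_{\rho,\rho'\text{ at }p_i}[\vartheta_{\rho'}-\vartheta_\rho\equiv j \bmod n_i]\;v_\rho w_{\rho'}\,\kappa_\rho/\kappa_{\rho'} .
\]

\begin{lmm}\label{corr}
For every $j\in\Z$ we have $\sum_i\e(j\delta_i)C_i(j)=0$, the sum being over the zeros of $\phi$.
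\end{lmm}
\begin{proof}
Continue (\ref{lin}) $j$ times around $z=0$, and return to $z=1$ along $(0,1)$. If $\vartheta_\rho+j$ is the number of an edge $\rho'$, then $g_\rho$ becomes $\e(j\delta_i)(\kappa_\rho/\kappa_{\rho'})g_{\rho'}$. Otherwise it becomes holomorphic at $z=1$. Now take the coefficient of $\sigma$.
\end{proof}

Call a zero $p_i$ {\bf exposed} if it carries just one edge. In case (c), also call it exposed if it carries just two edges, at angle $n_i/2$, with $\kappa_\rho\ne\pm\kappa_{\rho'}$.

\begin{lmm}\label{expo}
If $p_i$ is exposed, then $n_j\alpha_i/n_i-\alpha_j\in\Z_{\ge0}$ for some other zero $p_j$. Suppose that the zeros are $p_1,p_2$, and that $p_2$ is exposed both for the line and for its dual. Then $N=n_1/n_2$ is an integer and
\[
h=N\alpha_2-\alpha_1\in\{0,1,\dots,N-1\}.
\]
Duality replaces $h$ by $N-1-h$.
\end{lmm}
\begin{proof}
The edges at $p_i$ contribute a nonzero multiple of $z^{\alpha_i/n_i}$ to (\ref{lin}), and another zero must cancel it. For the second part, this gives $h\in\Z_{\ge0}$, and for the dual it gives $N-1-h\in\Z_{\ge0}$.
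\end{proof}

In the situation of the second part we always translate $t$ so that $\alpha_2=0$. Then $\alpha_1=-h$ and $\delta_1=\delta_2=0$.

\section{Derivation of the admissible quadruples}
Throughout this section the line is admissible. We show that, up to equivalence and multiples, it belongs to (K), (G), (C) or (D), or is one of seventeen specific lines. We call the latter {\bf candidates}.

\subsection{Two of the $n_i$ vanish}
Take $p_1=0$, $p_2=\infty$ and $n=(d,-d,0,0)$ with $d>0$. Put $\zeta=p_3/p_4$. For $i=3,4$ let $I_i=\Gamma(\alpha_i)^{-1}\int_0^{p_i}\omega_t$, along a path in $|u|\le|p_i|$. Substituting $u=p_3e^{-y}$ and using Watson's lemma, we find as $t\to+\infty$
\[
I_3={\rm const}\cdot p_3^{\beta_1}\beta_1^{-\alpha_3}\left\{1+\frac{\alpha_3}{\beta_1}\left(\frac{1-\alpha_3}2+\frac{(\alpha_4-1)\zeta}{1-\zeta}\right)+O(t^{-2})\right\}
\]
with a nonzero constant. The same holds with $3$ and $4$ exchanged. Since $I_3/I_4$ is periodic, we get
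\[
\zeta^d=1,\qquad\alpha_3=\alpha_4,\qquad\alpha_3(\alpha_3-1)(1+\zeta)=0 .
\]
If $\zeta=-1$, this is (K). Otherwise it is (C) or its dual.

\subsection{Exactly one of the $n_i$ vanishes}
Let $n_4=0$. By duality we may assume $\alpha_4\notin\Z_{>0}$.

\paragraph{The point $p_4$ is critical.}
Choose $u$ so that $p_4=0$ and the numbers $y_i=1/p_i$ $(i\le3)$ have sum zero. Criticality means $\sum n_iy_i=0$. After scaling $u$, the vectors $(1,1,1)$, $(n_1,n_2,n_3)$, $(y_1,y_2,y_3)$ are therefore real and orthogonal. Translating $t$, we may write $\alpha_i=(2-\alpha_4)/3+\lambda y_i$ for $i\le3$.

Put $P=\prod(1-y_iu)=1+e_2u^2-e_3u^3$. Up to constant factors,
\[
d\log\phi=\frac{u\,du}{P},\qquad g=u^{\alpha_4-2}P^{(2-\alpha_4)/3}\prod(1-y_iu)^{\lambda y_i}.
\]
Let $s=(2\int_0^uu\,du/P)^{1/2}=u(1-e_2u^2/4+e_3u^3/5+\cdots)$, so that $s^2$ is a local coordinate on the $z$-line. Write $g=s^{\alpha_4-2}(1+c_1s+c_2s^2+\cdots)$.

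The terms of even index and those of odd index form two functions in the span of the branches, with different monodromy. The first is not holomorphic in $z$, so the second is, by Lemma \ref{rank}. Hence $c_1=0$, and also $c_3=0$ unless $\alpha_4=-1$. Now $c_1=-\lambda\sum y_i^2$, so $\lambda=0$, and then $c_3=-\frac2{15}(2-\alpha_4)e_3$.

If $\alpha_4=-1$, then $\alpha=(1,1,1,-1)$, and the dual line is (G). Otherwise $e_3=0$, say $y_3=0$ and $y_1=-y_2$. Then $n_1=n_2$ and $\alpha_1=\alpha_2$, which is (K).

\paragraph{The point $p_4$ is not critical.}
This is case (a), so $\alpha_4=1/2$. There is one pole, so the graph is a tree. Edges $1,3$ end at $p_1$, at an angle $r$, and edge $2$ ends at the exposed zero $p_2$. With $\mu=\kappa_1/\kappa_3$, Lemmas \ref{expo} and \ref{corr} give, for $j\not\equiv0\bmod n_1$,
\[
\mu[j\equiv r]-2\mu^{-1}[j\equiv-r]=-[n_2\mid j].
\]
If $r\not\equiv-r$, the product of the equations for $j=\pm r$ reads $-2=[n_2\mid r]$, which is false. So $n_1=2r$, and then $N\le2$. Either $n=r(2,2,-4,0)$ and $h=0$, or $n=r(2,1,-3,0)$ and the two values of $h$ are dual. This gives {\bf two} candidates.

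In the rest of the section no $n_i$ vanishes. With two zeros, the graph has a loop, or it is a double edge (case (c) only). With three zeros, it is a star in case (b) and a path in case (c).

\subsection{Graphs with a loop}
Edges $1,2$ form a loop at $p_1$, and the last edge ends at the exposed zero $p_2$. Let $p_3$ be the pole in the face not containing $p_2$, and put $r=-n_3<n_1$. This face has only one corner at a critical point. So the graph of the reverse also has a loop, with $p_4,p_3$ in the roles of $p_1,p_2$.

Lemma \ref{expo} gives integers $N,h$, and for the reverse it gives $N'=n_4/n_3$ and $h'=N'\alpha_3-\alpha_4$. Reversal exchanges $(N,h)$ and $(N',h')$, so we assume $N\ge N'$. Then $N\ge2$, since $N=N'=1$ would give $r=n_1$.

Put $\mu=\kappa_1/\kappa_2$. Since $g$ is single valued near $p_1$, its monodromy along the loop is $\mu^{\pm1}$. Using $\sum\alpha_i=2$, we get
\begin{equation}\label{mu}
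\mu=\e(\pm\alpha_3),\qquad\alpha_3=\frac{2+h+h'}{N'+1}.
\end{equation}
All congruences in this subsection are modulo $n_1$, and $j\not\equiv0$.

\paragraph{Case (b).} Lemma \ref{corr} reads
\[
-\mu[j\equiv r]-\mu^{-1}[j\equiv-r]=[n_2\mid j].
\]
So either $N=2$, $r=n_2$ and $\mu+\mu^{-1}=-1$, or $N=3$, $r\in\{n_2,2n_2\}$ and $\mu=-1$.

\paragraph{Case (c).} Let the angles from edge $1$ to $2$, from $2$ to $3$ and from $3$ to $1$ be $r,r',r''$. They are positive with sum $n_1$. Put $\mu'=\kappa_2/\kappa_3$ and $\mu''=\kappa_3/\kappa_1$, so that $\mu\mu'\mu''=1$. Lemma \ref{corr} says that $C_1(j)=[n_2\mid j]$, where
\begin{align*}
C_1(j)={}&-\mu[j\equiv r]-\mu^{-1}[j\equiv-r]-\mu'[j\equiv r']+\mu'^{-1}[j\equiv-r']\\
&-\mu''[j\equiv r'']+\mu''^{-1}[j\equiv-r''].
\end{align*}

Suppose that $r'\ne r''$. Since $C_1(j)C_1(-j)\ne-1$, each of $r',r''$ equals $r$ or $n_1/2$. By symmetry take $r'=r$ and $r''=2r$. The numbers $C_1(r)=-\mu-\mu'$ and $C_1(-r)=\mu'^{-1}-\mu^{-1}$ are equal and cannot both vanish. So they are $1$, and hence $C_1(2r)=1$ as well. For $M=\mu\mu'$, the first two equations give $M^2=1-4M$ and the third gives $M^2=1+M$. This is impossible.

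Thus $r'=r''$ and $n_1=r+2r'$. With $S=\mu'+\mu''$ we have
\[
-\mu[j\equiv r]-\mu^{-1}[j\equiv-r]-S[j\equiv r']+\mu S[j\equiv-r']=[n_2\mid j].
\]
\begin{itemize}
\item If $r=r'$, then $N=3$ and $-\mu-S=-\mu^{-1}+\mu S=1$. Hence $(\mu+1)(\mu^2+1)=0$.
\item If $r=2r'$, then $S\ne0$ would give $S=\mu=-1$ and $C_1(r)=2$. So $S=0$, $N=2$ and $\mu+\mu^{-1}=-1$.
\item Otherwise $\pm r,\pm r'$ are distinct classes and $\mu=-1$. If $S=0$, then $N=3$ and $r=2n_2=4r'$. If $S\ne0$, then $N=5$ and $r\in\{n_2,3n_2\}$.
\end{itemize}

In every case the graph is determined by $n$ and by whether we are in (b) or (c). By (\ref{mu}) we obtain the following possibilities, with $n$ given up to a positive integer factor.
\[
\begin{array}{c|l|l|l}
 & n & \mu & (h,h')\\ \hline
{\rm(b)}&(2,1,-1,-2)&\varpi^{\pm1}&(0,0),(1,1)\\
{\rm(b)}&(3,1,-1,-3)&-1&(0,0),(2,2)\\
{\rm(b)}&(3,1,-2,-2)&-1&(1,0)\\
{\rm(c)}&(3,1,-1,-3)&-1&(0,0),(2,2)\\
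{\rm(c)}&(3,1,-1,-3)&\pm\sqrt{-1}&(0,1),(1,0),(1,2),(2,1)\\
{\rm(c)}&(4,2,-2,-4)&\varpi^{\pm1}&(0,0),(1,1)\\
{\rm(c)}&(6,2,-4,-4)&-1&(1,0)\\
{\rm(c)}&(5,1,-1,-5)&-1&(0,1),(1,0),(3,4),(4,3)\\
{\rm(c)}&(5,1,-3,-3)&-1&(1,0),(3,0)
\end{array}
\]
The pairs in each row are equivalent under duality and reversal. This gives {\bf nine} candidates.

\subsection{Trees}
\paragraph{The star.} Let edge $i$ end at $p_i$ for $i=1,2,3$. Lemma \ref{corr} reads
\[
\sum_{i=1}^3\varpi^{2i}[n_i\mid j]\,\e(j\delta_i)=0 .
\]
Take $j=\pm\min(n_1,n_2,n_3)$. The minimum cannot occur only once. If it occurred exactly twice, the two equations would give $-\varpi^{\pm1}=-\varpi^{\mp1}$. So $n_1=n_2=n_3$.

By Lemma \ref{expo}, the numbers $\alpha_1,\alpha_2,\alpha_3$ differ by integers and the least occurs at least twice. By duality so does the greatest. Hence they are equal. This gives {\bf one} candidate, with $n=(1,1,1,-3)$.

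\paragraph{The path.} Let edge $1$ end at $p_1$, edges $2,3$ at $p_2$ at an angle $r$, and edge $4$ at $p_3$. We assume $n_1\le n_3$. With $\mu=\kappa_2/\kappa_3$ and congruences modulo $n_2$, Lemma \ref{corr} reads
\[
L(j):=[n_1\mid j]\,\e(j\delta_1)-[n_3\mid j]\,\e(j\delta_3)=\e(j\delta_2)\bigl(\mu[j\equiv r]-\mu^{-1}[j\equiv-r]\bigr).
\]
Taking $j=n_1n_2n_3$ shows that $\delta_1-\delta_3$ is rational. Hence $L(j)L(-j)\ge0$ for all $j$. If $r\not\equiv-r$, the right hand side gives $L(r)L(-r)=-1$. So $n_2=2r$.

If $L=0$, then $n_1=n_3$ and $\alpha_1-\alpha_3\in\Z$, and the graph is symmetric under a half turn about $p_2$. This case is treated in Subsection 3.6.

Otherwise $\mu\ne\pm1$, and $L(j)\ne0$ exactly for the odd multiples $j$ of $r$. The least positive such $j$ is $n_1$, so $n_1=r$. Then $L(2r)=0$ forces $n_3\in\{r,2r\}$.

Let $n=r(1,2,1,-4)$. From $L(2r)=0\ne L(r)$ we get $\alpha_1-\alpha_3\in\frac12+\Z$. Apply Lemma \ref{expo} at $p_1$ and $p_3$, for the line and for its dual. It shows that the distinct numbers $2\alpha_1-\alpha_2$ and $2\alpha_3-\alpha_2$ are $0$ and $1$ in some order. This gives {\bf one} candidate.

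Let $n=r(1,2,2,-5)$. Since $n_1\ne n_3$, all three zeros are exposed, also for the dual. By Lemma \ref{expo}, the numbers $2\alpha_1,\alpha_2,\alpha_3$ differ by integers and the least occurs at least twice. By duality, the greatest of $2\alpha_1-1,\alpha_2,\alpha_3$ occurs at least twice. These two conditions force $\alpha_2=\alpha_3$ and $2\alpha_1-\alpha_2\in\{0,1\}$. The two values are dual, so this gives {\bf one} candidate.

\subsection{The double edge}
Let edges $1,3$ end at $p_1$ and edges $2,4$ at $p_2$. Let $r_1,r_2$ be the angles in the face of $p_3$, so that $n_3=-r_1-r_2$. Put $\mu_i=\kappa_i/\kappa_{i+2}$ for $i=1,2$. For a suitable sign, and with congruences modulo $n_i$,
\[
C_i(j)=\mu_i[j\equiv\pm r_i]-\mu_i^{-1}[j\equiv\mp r_i].
\]
The support of $C_i$ is empty if $2r_i=n_i$ and $\mu_i=\pm1$, and is $\pm r_i+n_i\Z$ otherwise. By Lemma \ref{corr} the two supports coincide. Comparing their densities, and renumbering if necessary, we have one of the following:
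\begin{itemize}
\item[(I)] $2r_1=n_1$ and $2r_2=n_2$, so that $n_3=n_4$;
\item[(II)] $n_1=n_2\ne2r_1$, and $r_2=r_1$ or $r_2=n_1-r_1$;
\item[(III)] $r_1=r_2=r$ and $n=r(4,2,-2,-4)$.
\end{itemize}
The graph of the reverse is again a double edge.

In type (II), the $C_i$ are nonzero with period $n_1$, so Lemma \ref{corr} gives $\alpha_1-\alpha_2\in\Z$. If $r_2=r_1$, then $n_3\ne n_4$ and a half turn about $p_3,p_4$ exchanges $p_1$ and $p_2$; see Subsection 3.6. If $r_2=n_1-r_1$, then $n=(d,d,-d,-d)$; see Subsection 3.7.

In type (I), either $n=(d,d,-d,-d)$, or $n_1\ne n_2$ and the reverse is of type (II).

In type (III), $C_2\ne0$, so $p_2$ is exposed. The same holds for the dual, and for $p_3$ in the reverse. As in Subsection 3.3 we get $h,h'\in\{0,1\}$ and $3\alpha_3=2+h+h'$. If $h+h'=1$, then $g$ is a rational function, and so $\mu_1=\mu_2=:\mu$. Lemma \ref{corr} at $j=\pm r$ then gives $\mu=-\mu^{-1}=\mu^{-1}-\mu$, which is impossible. The remaining pairs $(0,0)$ and $(1,1)$ are dual. This gives {\bf one} candidate.

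\subsection{Graphs with a half turn}
In the symmetric cases left over above, we may take $(p_1,\dots,p_4)=(1,-1,0,\infty)$ with $\phi(-u)=\phi(u)$. Then $n_1=n_2\ne0$, the slopes $n_3,n_4$ are even, nonzero and distinct, and $J=\beta_2-\beta_1\in\Z_{\ge0}$. If $J=0$ we have (K), so let $J\ge1$. We have
\[
\omega_t=u^{\beta_3-1}(1-u^2)^{\beta_1-1}(1+u)^Jdu .
\]
Since $n_3$ is even, the sums
\begin{equation}\label{Ieps}
I_\epsilon=\sum_{\nu\equiv\epsilon\bmod2}\binom J\nu\,{\rm B}\Bigl(\frac{\beta_3+\nu}2,\beta_1\Bigr)\qquad(\epsilon=0,1)
\end{equation}
are combinations, with periodic coefficients, of the periods over $[0,1]$ and $[0,-1]$. Here ${\rm B}$ is the beta function. The splitting into two gamma terms is the one studied in [Vi].

Suppose that neither sum is zero. Then $I_1/I_0$ is periodic. It is a rational function times
\[
\frac{\Gamma((\beta_3+1)/2)}{\Gamma(\beta_3/2)}\cdot\frac{\Gamma(\beta_3/2+\beta_1)}{\Gamma((\beta_3+1)/2+\beta_1)} .
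\]
Under $t\mapsto t+1$ these two factors are multiplied by rational functions. Their zeros and poles are simple and lie in $|n_3|$ and $|n_4|$ distinct classes modulo $\Z$, respectively. They must cancel class by class, so $|n_3|=|n_4|$. This contradicts $n_3\neq n_4$ and $n_1\ne0$. Hence $I_\epsilon=0$ for some $\epsilon$.

Write $J=\epsilon+\epsilon'+2M$ with $\epsilon'\in\{0,1\}$, and put $X=(\beta_3+\epsilon)/2$ and $Y=(\beta_4+\epsilon')/2$. Then $X+\beta_1=1-Y-M$, and $I_\epsilon=0$ says that
\[
P(X,Y)=\sum_{\nu=0}^M(-1)^\nu\binom J{\epsilon+2\nu}(X,\nu)(Y,M-\nu)
\]
vanishes on a straight line with direction $(n_3,n_4)$. In particular $M\ge1$.

Put $y^2=-n_3/n_4$. The terms of top degree give $(1+y)^J=\pm(1-y)^J$, so $\zeta=(1+y)/(1-y)$ is a root of unity. Hence $n_3/n_4>0$, and the nonzero rational number $\zeta+\zeta^{-1}=2(n_4-n_3)/(n_4+n_3)$ is $\pm1$. Exchanging $p_3$ and $p_4$ if necessary, we have $n_4=3n_3$.

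The polynomials $P(0,Y)$ and $P(X,0)$ have only non-positive real roots. Since the straight line has positive slope, it must pass through the origin. The linear part of $P$ there is proportional to $\binom J\epsilon Y+(-1)^M\binom J{\epsilon'}X$. So $3\binom J\epsilon=\binom J{\epsilon'}$, which means $\epsilon=0$, $\epsilon'=1$ and $J=3$. From $Y=3X$ we obtain
\begin{equation}\label{V}
(\beta_1,\beta_2,\beta_3,\beta_4)=(-2s,\,3-2s,\,s,\,3s-1),
\end{equation}
where $s$ has even slope. This gives {\bf one} candidate, with $n=(-4,-4,2,6)$.

\subsection{The case $n=(d,d,-d,-d)$}
Put the critical points at $0$ and $\infty$. Then $\phi=\chi^d$, where
\[
\chi=\frac{1-\gamma^2u^2}{1-u^2},\qquad(p_1,\dots,p_4)=(1/\gamma,-1/\gamma,1,-1).
\]
Since the critical values agree, $\gamma^{2d}=1\ne\gamma^2$. Put
\[
J=\beta_2-\beta_1,\quad J'=\beta_4-\beta_3,\quad\tau=\gamma+\gamma^{-1},\quad\tanh\xi=\gamma u,\quad\tanh\xi'=u,
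\]
and translate $t$ so that $\alpha_1+\alpha_2=1$. Then $g$ is a constant times $e^{J\xi+J'\xi'}/(\cosh\xi\sinh\xi')$, and $\chi-1=(1-\gamma^2)\sinh^2\xi'$. So the function $\sigma$ at $u=0$ is proportional to $G_\gamma(\chi)/\sqrt{\chi-1}$, where
\[
G_\gamma(\chi)=\frac{\cosh(J\xi+J'\xi')}{\cosh\xi}=1+\frac{(J\gamma+J')^2-\gamma^2}{2(1-\gamma^2)}(\chi-1)+\cdots .
\]
The substitution $u\mapsto1/u$ replaces $\gamma$ by $1/\gamma$ and multiplies $\chi$ by a $d$-th root of unity. Hence Lemma \ref{relation} gives $G_\gamma=G_{1/\gamma}$. Comparing the linear terms, we find
\begin{equation}\label{first}
(J^2+J'^2-1)\tau=-4JJ'.
\end{equation}

If $\tau=0$, then $d$ is even and $JJ'=0$, which is (K). Let $\tau\ne0$, that is, $\gamma^2\neq-1$. Then the two edges at a zero are not opposite. So the line and its reverse are of type (II), and $J,J'\in\Z$.

If $|J|,|J'|\le1$, then (\ref{first}) and $0<|\tau|<2$ give $J^2+J'^2=1$. The cross-ratio of the $p_i$ is $x=4/(2-\tau)$, so this is (D).

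Otherwise we may assume $J\ge2$, by reversal and renumbering. Continue $G_\gamma$ along $(0,1]$ to $\chi=0$, with $u\to1/\gamma$. Up to a constant factor and a relative error $O(\chi^J)$, it equals
\[
\chi^{(1-J)/2}(1+\gamma u)^J(1-u^2)^{(1-J)/2}\Bigl(\frac{1+u}{1-u}\Bigr)^{J'/2}.
\]
Since $du/d\chi=-(1-\gamma^{-2})/(2\gamma)$ at $u=1/\gamma$, this gives
\[
G_\gamma={\rm const}\cdot\chi^{(1-J)/2}\Bigl\{1-\Bigl(\frac J4+\frac{J-2}{4\gamma^2}+\frac{J'}{2\gamma}\Bigr)\chi+O(\chi^2)\Bigr\}.
\]
Invariance under $\gamma\mapsto1/\gamma$ yields $(J-2)\tau=-2J'$. By (\ref{first}) we have $J'\ne0$. Eliminating $\tau$, we get $(J-2)^2-J'^2=3$.

So $J=4$, $J'=\pm1$ and $\tau=\mp1$, and $3$ divides $d$. The two signs correspond under exchanging $p_3$ and $p_4$. This gives {\bf one} candidate, with $n=(3,3,-3,-3)$.

\medskip
Altogether we have found $2+9+3+1+1+1=17$ candidates.

\section{Table of admissible quadruples}
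\subsection{The four families}
For (K), use (\ref{K}). The sum $I_1$ in (\ref{Ieps}) is empty when $J=0$. If no $\beta_i$ is an integer, the periods over $[0,1]$ and $[0,-1]$ are linearly independent solutions. So $(*)$ applies to a generic line of the given slope in the plane $\beta_1=\beta_2$. Hence $\hat Q$ vanishes on that plane, and by Lemma \ref{contig} it vanishes on every such line.

For (G), the function $F(-1,lt;mt;x)=1-lx/m$ has a simple zero at $x=m/l$. So $Q=0$ by (\ref{three}).

For (C), the residues of $\omega_t$ at $1$ and $1/x$ are $-1/(1-x)$ and $x^{1-dt}/(1-x)$. Their ratio is periodic in $t$ at $x=\zeta$, so $(*)$ applies.

For (D), we have
\begin{equation}\label{dihedral}
F\left(a,a+\tfrac12;2a;x\right)=\frac1{\sqrt{1-x}}\Bigl(\frac2{1+\sqrt{1-x}}\Bigr)^{2a-1}.
\end{equation}
Continuation around $x=1$ changes the sign of the square root and gives a second solution. At the stated $x$, the number $(1-\sqrt{1-x})/(1+\sqrt{1-x})$ is a $2d$-th root of unity. So the ratio of the two solutions is periodic, and $(*)$ applies.

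\subsection{The sporadic lines}
The third column gives $n$ up to order and overall sign. The labels in the last column of Nos.\ 1--15 are those of [Eb, Section 4].
\[
\renewcommand\arraystretch{1.2}
\begin{array}{r|l|l|l}
\text{No.}&(a,b,c;x)&n&\text{source}\\ \hline
1&(t,\,3t-1,\,2t;\ \e(1/6))&(1,1,1,-3)&\text{(1,3,2-1)}\\
2&(t,\,2t-\frac13,\,3t;\ 9)&(2,1,-1,-2)&\text{(1,2,3-1)}\\
3&(t,\,3t-\frac12,\,3t;\ -3)&(2,1,-3,0)&\text{(1,3,3-1)}\\
4&(t,\,4t-\frac12,\,3t;\ -1)&(1,2,1,-4)&\text{(1,4,3-2)}\\
5&(t,\,3t-\frac12,\,4t;\ 4)&(3,1,-1,-3)&\text{(1,3,4-1)}\\
6&(t,\,3t-\frac12,\,4t;\ -8)&(3,1,-1,-3)&\text{(1,3,4-3)}\\
7&(t,\,3t-\frac14,\,4t;\ -8)&(3,1,-1,-3)&\text{(1,3,4-4)}\\
8&(2t,\,3t-\frac14,\,4t;\ 8+4\sqrt3)&(3,1,-2,-2)&\text{(2,3,4-1)}\\
9&(2t,\,4t-\frac12,\,4t;\ 2\sqrt2-2)&(2,2,-4,0)&\text{(2,4,4-2)}\\
10&(2t,\,5t-1,\,4t;\ (\sqrt5-1)/2)&(1,2,2,-5)&\text{(2,5,4-1)}\\
11&(t,\,5t-\frac12,\,6t;\ -4)&(5,1,-1,-5)&\text{(1,5,6-1)}\\
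12&(2t,\,4t-\frac13,\,6t;\ -9+6\sqrt3)&(4,2,-2,-4)&\text{(2,4,6-3)}\\
13&(2t,\,4t-\frac13,\,6t;\ -9-6\sqrt3)&(4,2,-2,-4)&\text{(2,4,6-4)}\\
14&(3t,\,3t+\frac32,\,6t-1;\ 4)&(3,3,-3,-3)&\text{(3,3,6-5)}\\
15&(3t,\,5t-\frac12,\,6t;\ 4\sqrt5-8)&(5,1,-3,-3)&\text{(3,5,6-1)}\\
16&(4t,\,2t+\frac14,\,8t;\ 12\sqrt2-16)&(6,2,-4,-4)&\text{[Iw1, Table 2]}\\
17&(4t+1,\,2t,\,3-2t;\ -1)&(6,2,-4,-4)&\text{[Vi]}
\end{array}
\]
The cited sources show that $Q=0$ on Nos.\ 1--16. No.\ 17 is (\ref{V}) with $s=2t$. There $I_0=0$, so it is admissible by $(*)$. Evaluating $I_1$ recovers an identity of Vid\=unas,
\[
F(2s+1,s;3-s;-1)=\frac{3\,\Gamma(3-s)\,\Gamma((s+1)/2)}{8\,\Gamma(s+1)\,\Gamma((5-3s)/2)} .
\]

\begin{proof}[Proof of Theorem \ref{main}]
It remains to identify the candidates with the lines of the table.

No line of the table is equivalent to a multiple of a line in the four families. Indeed, none has a constant integer exponent $\beta_i$, which excludes (G) and (C). Only Nos.\ 4 and 17 have $x\in\{-1,2,1/2\}$, and they have no two equal exponents, which excludes (K). Only No.\ 14 has the slopes of (D), and it has $\{|J|,|J'|\}=\{4,1\}$ rather than $\{1,0\}$.

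No two lines of the table have equivalent multiples. The direction of $n$ and the orbit of $x$ under the six cross-ratio substitutions separate all of them except Nos.\ 6 and 7. For these two, $\beta_2+\beta_3$ equals $3/2$ and $5/4$, and an equivalence can only replace this number by its difference from $2$.

So by Section 3 the seventeen lines are equivalent to multiples of seventeen different candidates, and every candidate occurs. The vectors $n$ in the table are exactly those of the candidates, so all these multiples are trivial.
\end{proof}

\appendix
\section{Completeness of the method}
\subsection{Proof of Theorem \ref{closed}}
Admissible lines have the stated property by (\ref{three}). In case (E1), $f$ is rational in $t$, up to the factor $(1-x)^{c-a-b}$. In case (E2), $f$ is contiguous to (\ref{dihedral}), whose logarithmic derivative in $x$ is rational in $a$. So $f$ is a rational multiple of that function.

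Conversely, suppose that $f(t+1)=T(t)f(t)$ and that the line is not admissible. If $f$ were zero, (\ref{three}) would give $Q\,\partial_xF=0$, which is impossible. So $f\ne0$, and (\ref{three}) gives polynomials $A\ne0$ and $B$ such that, at the given $x$,
\begin{equation}\label{ric}
A(t)\,\partial_xF=B(t)F .
\end{equation}

\paragraph{The case $m\ne0$.}
We may assume $m>0$. Let $A(t_0)\ne0$. The leading Laurent coefficient of $F(a,b;c;\cdot)$ at $t=t_0$ is a nonzero solution of the hypergeometric equation. By (\ref{ric}) it does not vanish at $x$. Hence $f$ has order $0$ or $-1$ at $t_0$. The order is $-1$ exactly when $c=-\nu$ for some $\nu\in\Z_{\ge0}$ and neither $a$ nor $b$ lies in $\{0,-1,\dots,-\nu\}$.

Sum the orders of $T=f(t+1)/f(t)$ over each class modulo $\Z$. We find that the degree of the numerator of $T$, minus that of the denominator, is the number of classes containing infinitely many poles of $f$. If this number is positive, $|f(t_0+\nu)|$ grows faster than any exponential in $\nu$, for generic real $t_0$.

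However, $|f(t)|\le e^{Ct}$ for large real $t$. For small $|x|$ this follows from the termwise bound $|F|\le(1-K|x|)^{-Kt}$, valid for a suitable constant $K$. It extends along any path avoiding $0$ and $1$ by Gronwall's inequality, since $(F,t^{-1}\partial_xF)$ satisfies a linear system with coefficients $O(t)$. So $f$ has finitely many poles.

Thus for all large $\nu$, one of $a,b$ lies in $\{0,\dots,-\nu\}$ when $c=-\nu$. The set of large $\nu$ for which $a$ does so is either empty or a residue class modulo the denominator of $k/m$. In the latter case $0\le k/m\le1$. The same holds for $b$. Two residue classes cover all large integers only if one has modulus $1$, or if they are the two classes modulo $2$. The first possibility gives (E1) and the second gives (E2).

\paragraph{The case $m=0$.}
We may assume $l>0$. Suppose that (E1) fails. Put $\eta=A(t)\partial_x\omega_t-B(t)\omega_t$, which has the form (\ref{bracket}).

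When $b=-\nu$ with $\nu\in\Z_{\ge0}$, the residue of $\omega_t$ at $u=0$ is $(-1)^\nu(c,\nu)F(a,-\nu;c;x)/\nu!$. So by (\ref{ric}) the residue of $\eta$ at $0$ vanishes whenever $b\in\Z$. Since $\eta-\langle\eta\rangle\phi^td\log\phi$ is exact, these residues are $l$ times the coefficients of the Puiseux expansion of $\langle\eta\rangle$ in $z$ at $u=0$. Hence $\langle\eta\rangle=0$, and $\eta=d(v\,\omega_t/du)$ for a function $v$ rational in $u$.

Take $t$ generic. Since (E1) fails, no $\beta_i$ is a positive integer. The form $\eta$ is regular away from the $p_i$. It has order at least $\beta_i-1$ at $0,1,\infty$, and at least $\beta_3-2$ at $1/x$. Comparing orders, we see that the vector field $v\,d/du$ is holomorphic and vanishes at $0,1,\infty$. So $v=0$ and $\eta=0$. Since $\partial_x\omega_t=au(1-xu)^{-1}\omega_t$, this forces $aA=0$, a contradiction. \qed

\subsection{Proof of Corollary \ref{real}}
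(i) Iwasaki proved that in this region $2k$, $2l$ and $m$ are integers ([Iw1, \S2], recalled in [Iw2, \S2]). After $t\mapsto2t$ we have a line, and it is admissible by Theorem \ref{closed}.

The zeros of $\phi$ are $0$ and $1$, and there is one critical point in $(0,1)$ and one in $(1/x,\infty)$. The second is a minimum of $|\phi|$ on the real axis. So its two edges are complex conjugate and form a loop. The line is therefore a multiple of one of the six candidates of case (c) in Subsection 3.3.

Table 2 of [Iw1] lists solutions in this region equivalent to Nos.\ 6, 7, 11, 13, 15 and 16. Hence these are the six candidates.

(ii) In this region a solution with infinitely many poles has integer slopes and $b=1/2$ [IK, Theorems 1.1 and 3.1]. By Theorem \ref{closed} the line is admissible. The point $u=0$ is not critical, because $m\ne kx$. So by Subsection 3.2 the line is equivalent to a multiple of No.\ 3 or No.\ 9, and $x$ is rational or quadratic.

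By [IK, Theorems 1.1 and 2.7], every solution in this region with infinitely many poles and such an $x$ is a multiple of one of the three stated. \qed

\end{document}
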